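\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{mainrepeat}{Theorem 3}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Miss}{\mathrm{Miss}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\rb}{\mathrm{rb}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}
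\title{Smallest generators and bases of a power set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of subsets of $[n]$ is a \emph{$k$-base} if each subset of $[n]$ is a
union of at most $k$ of its members, and a \emph{$k$-generator} if these members
can always be chosen pairwise disjoint. Frein, L\'ev\^eque and Seb\H o
conjectured that, in both cases, it is optimal to cut $[n]$ into $k$ nearly equal
parts and take all their nonempty subsets. We prove the conjecture for
generators, with uniqueness, whenever $n\ge Ck$, where $C$ is an absolute
constant. We disprove the conjecture for bases, for every large $k$.
\end{abstract}

\textit{Keywords:} generator, base, disjoint unions, entropy.

\textit{MSC:} 05D05, 05D40.

\section{Introduction}
Let $[n]=\{1,\dots,n\}$. A family $\cG\subset\mathcal P[n]$ is a
\emph{$k$-base} for $[n]$ if each subset of $[n]$ is a union of at most $k$
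members of $\cG$. It is a \emph{$k$-generator} if each subset is a union of at
most $k$ pairwise disjoint members. The \emph{canonical} example $\cF_{n,k}$
consists of the nonempty subsets of $k$ sets which partition $[n]$ and whose
sizes differ by at most one. Writing $n=qk+r$ with $0\le r<k$, we have
\begin{equation}\label{eq:canon}
|\cF_{n,k}|=(k+r)2^q-k=(1+r/k)2^{-r/k}\cdot k2^{n/k}-k .
\end{equation}
The following two conjectures were made in \cite{FLS}.

\begin{conjecture}[Frein, L\'ev\^eque, Seb\H o]\label{conj:gen}
For $k\le n$, each $k$-generator for $[n]$ has at least $|\cF_{n,k}|$ members.
For $n>2k$, the canonical generators are the only ones of this size.
\end{conjecture}

\begin{conjecture}[Frein, L\'ev\^eque, Seb\H o]\label{conj:base}
The same is true of $k$-bases.
\end{conjecture}

The bound in Conjecture \ref{conj:base} for $k=2$ goes back to Erd\H os (see
\cite{FK}). Frein, L\'ev\^eque and Seb\H o settled the range $n\le 3k$. Ellis
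\cite{Ellis}, building on Alon and Frankl \cite{AF}, showed that for fixed $k$ a
$k$-generator has at least $(1-o(1))k2^{n/k}$ members. Ellis and Sudakov
\cite{ES} then proved Conjecture \ref{conj:gen} for $k=2$ and $n$ large, and for
$n$ a sufficiently large multiple of $k$. The underlying problem of counting
disjoint pairs is now well understood \cite{ADGS,HMST}, but we know of no further
progress on either conjecture. In particular, for $k\ge3$ and $k\nmid n$,
Conjecture \ref{conj:gen} was open even asymptotically.

Our first result removes the divisibility condition, and needs $n$ to be only
linear in $k$.

\begin{theorem}\label{thm:gen}
There is an absolute constant $C$ such that, whenever $n\ge Ck$, each
$k$-generator $\cG$ for $[n]$ satisfies $|\cG|\ge|\cF_{n,k}|$, with equality only
if $\cG$ is canonical.
\end{theorem}

Our second result shows that disjointness is essential. Let $b(n,k)$ be the
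smallest size of a $k$-base for $[n]$.

\begin{theorem}\label{thm:base}
(a) If $k$ is sufficiently large and $n\ge 2k\log^3k$, then
\[b(n,k)\le\Big(1+O\Big(\frac{\log k}{k}\Big)\Big)k2^{n/k}.\]
(b) If $n/k\to\infty$ and $\log n=o(k)$, then $b(n,k)=(1/e+o(1))\,k2^{n/k}$.
\end{theorem}

The function $(1+y)2^{-y}$ is strictly concave on $[0,1]$ and equals $1$ at both
ends. So by (\ref{eq:canon}) and (a), there is a constant $C'$ such that
Conjecture \ref{conj:base} fails for each large $k$ and all $n\ge2k\log^3k$ with
$C'\log k\le r\le k-C'\log k$. By (b), it also fails for some multiples of $k$.
The lower bound in (b) is the usual count: a $k$-base of size $m$ has $m\ge n$, so
\begin{equation}\label{eq:count}
2^n\le\sum_{i\le k}\binom mi\le(em/k)^k .
\end{equation}

We do not prove all of Conjecture \ref{conj:gen}: the range $3k<n<Ck$ is left
open, and our constant $C$ is very large. As in \cite{ES}, the proof combines a
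stability statement with an analysis of nearly canonical families. In place of
Tur\'an-type theorems we use entropy, exposing sets in a random order. This
technique is due to Radhakrishnan \cite{Rad}; for its continuous-time form, see
Linial and Luria \cite{LL}.

We end this section with notation. Logarithms are natural. We write $H$ for
entropy and $I$ for mutual information, and we use two standard facts. First,
$I(U;V_1,\dots,V_j)\ge\sum_iI(U;V_i)$ if the $V_i$ are independent. Secondly,
\begin{equation}\label{eq:gibbs}
I(U;V)\ge\E\log\frac{Q(V\mid U)}{P(V)},
\end{equation}
where $P$ is the law of $V$, and each $Q(\cdot\mid u)$ is nonnegative with total
mass at most $1$. The letter $c$ denotes a positive absolute constant, which may
change from line to line. All implied constants are absolute.

\section{The case $n\ge Ck$ via entropy.}
In this section we prove

\begin{mainrepeat}
There is an absolute constant $C$ such that, whenever $n\ge Ck$, each
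$k$-generator $\cG$ for $[n]$ satisfies $|\cG|\ge|\cF_{n,k}|$, with equality only
if $\cG$ is canonical.
\end{mainrepeat}

Put $q=\lfloor n/k\rfloor$, and define the \emph{mass} of a family $\cA$ to be
$\|\cA\|=2^{-q}|\cA|$. Set
\[\kappa=(q-1+2^{-q})\log2,\qquad \Delta=\|\cG\|\log2+\kappa k-n\log2 .\]
Then $\Delta=2^{-q}(|\cG|-|\cF_{n,k}|)\log 2$, so our aim is to show that
$\Delta\ge0$.

\head{The main steps of the proof:}
We decompose a random set $X$ into members of $\cG$, and describe $X$ by listing
them. We have an allowance of $2^{-q}\log2$ for each set in $\cG$, and of
$\kappa$ for each set in the list. We must show that the entropy of the list does
not exceed the total allowance.

First, we set aside a maximal collection of disjoint `blocks', on each of which
$\cG$ is almost a power set. These are accounted for exactly, so that all later
errors are proportional to the rest of the family.

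Secondly, we expose the remaining sets of the list in a random order. A set is
ruled out as soon as it meets an exposed set. If it often meets two sets of the
list, then it is ruled out early enough to stay within its allowance. Almost all
other sets lie in `clusters'.

Thirdly, we prove a local inequality for one cluster (Proposition
\ref{prop:local}). This is the source of the factor $(1+r/k)2^{-r/k}$ in
(\ref{eq:canon}).

Finally, if $\Delta\le0$ and some set lies in no block, then the local inequality
is almost tight for most clusters. One of these yields a new block, a
contradiction.

\medskip
We begin with the two tools.

\begin{lemma}\label{lem:expose}
Let $\cN$ be a random subfamily of a finite family $\cA$, and let $Y$ be a random
variable. Give the sets $A\in\cN$ independent uniform times $t_A\in[0,1]$. For
$A\in\cA$, let $\lambda_A(t)\ge0$ be a bounded `rate', determined by $t$, $Y$ and
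the sets with time less than $t$. Then
\[H(\cN\mid Y)\le\E\Big[\sum_{A\in\cA}\int_0^1\lambda_A(t)\,dt
-\sum_{A\in\cN}\log\lambda_A(t_A)\Big].\]
\end{lemma}
\begin{proof}
Condition on $Y$, and consider the process in which each $A$ arrives at rate
$\lambda_A(t)$. It gives a history $(A_1,t_1),\dots,(A_j,t_j)$ the density
$\prod_i\lambda_{A_i}(t_i)\exp(-\sum_A\int_0^1\lambda_A)$. The true density of
this history is $\Pr(\cN=\{A_1,\dots,A_j\}\mid Y)$. The lemma says that the
relative entropy of the true law with respect to the other is nonnegative.
\end{proof}

The setting of the local inequality is as follows. Let $R$ be a finite set, and
let $\cA$ be a finite collection of subsets of $R$, some of which are
\emph{marked}. Marked sets may be repeated, but the unmarked sets are distinct.
Let $(X,B,P)$ be random, with $B\in\cA$, $B\subset X\subset R$ and
$P\subset L:=X\setminus B$. Assume that:
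\begin{itemize}
\item[(i)] $X$ takes each value with probability at most $(1+\epsilon)2^{-|R|}$,
where $0\le\epsilon\le0.15$;
\item[(ii)] given $(X,B)$, each point of $L$ lies in $P$ with probability at
least $1/2$, and each pair of points of $L$ with probability at least $1/3$.
\end{itemize}
Put
\[S=\{v\in R:\Pr(v\in L)\le1/5\},\quad s=|S|,\quad
\sigma=\Pr(P\cap S\ne\emptyset),\quad N=\|\cA\|.\]
The \emph{trace} of $A\in\cA$ is $A\cap S$. A subset of $S$ which is not a trace
is \emph{vacant}; let $\mu$ be the proportion of subsets of $S$ that are vacant.
Call $A$ \emph{plain} if it is unmarked and contained in $S$, and
\emph{extended} otherwise. Let $N_\ext$ be the mass of the extended sets. The
\emph{defect} is
\[\df=\begin{cases}\sigma+\epsilon+\mu+N_\ext&\text{if }s\in\{q,q+1\},\\
1+N&\text{otherwise.}\end{cases}\]
Let $\chi(A,P)=0$ if $A$ meets $P$. Otherwise, let $\chi(A,P)=0.9$ if $A$ is
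marked, and $\chi(A,P)=1$ if not. Given $\lambda:\cA\times\mathcal PR\to
[0,\infty)$, put
\[\Lambda(P)=2^{-q}\sum_{A\in\cA}\chi(A,P)\lambda(A,P),\qquad
\Lambda^*=\max_{P\subset R}\Lambda(P),\]
\[\cB=(1+\epsilon)N\log2+\E\Big[\log\frac{e\lambda(B,P)}2-\Lambda(P)\Big]
-\frac\epsilon2\Lambda^*.\]

\begin{proposition}\label{prop:local}
There is a choice of $\lambda$ with $\Lambda^*\le10$ and $\cB\ge c\cdot\df$.
\end{proposition}
\begin{proof}
By (ii) and the definition of $S$,
\begin{equation}\label{eq:basic}
\Pr(L\cap S\neq\emptyset)\le2\sigma,\qquad
\E\chi(A,P)\le0.9\ \text{ for every extended }A.
\end{equation}
Suppose that $\Lambda^*\le1$, $\E\log\lambda(B,P)\ge g_1-\log N$ and
$\E\Lambda(P)\le1-g_2$. Then
\[\cB\ge\beta+g_1+g_2,\qquad\text{where }
\beta=(1+\epsilon)N\log2-\log(2N)-\epsilon/2 .\]
Minimizing over $N$ gives
\begin{equation}\label{eq:beta}
\beta\ge1+\log\log2-\log2+\log(1+\epsilon)-\epsilon/2\ge-0.0597+0.43\epsilon .
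\end{equation}
If $N\le0.75$ or $N\ge2.6$, then $\beta\ge c(1+N)$, and $\lambda=1/N$ will do. So
assume that $0.75<N<2.6$. The defect is now bounded, so it would suffice to have
$\cB\ge c$. All rates below satisfy $\Lambda^*\le10$.

For each non-vacant $T\subset S$, choose a \emph{representative} in $\cA$ with
trace $T$, taking the plain one if there is one. All other sets in $\cA$ are
extended.

\medskip\noindent\emph{Case 1: $s<q$, or $s=q$ and $\sigma\ge0.09$.}
Take $\lambda=1/N$. Let $N_0\le2^{s-q}$ be the mass of the plain sets. Those
avoiding a given point of $S$ have mass at most $1/2$. Hence we may take
\[Ng_2=0.1(N-N_0)+\sigma\max(N_0-1/2,0)\ge0.1N-0.055 .\]
So $\cB\ge N\log2-\log(2N)+0.1-0.055/N$. This function is convex, and its
minimum, near $N=1.385$, exceeds $0.001$.

\medskip\noindent\emph{Case 2: $s=q$ and $\sigma<0.09$.}
Let $m(T)$ be the number of sets with trace $T$. For $A$ with trace $T$, put
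$i=\min(m(T),2)$. Let $\lambda(A,P)=a_i$ if $P\cap S=\emptyset$, and
$\lambda(A,P)=a_i'$ otherwise, where
\[(a_1,a_1',a_2,a_2')=\begin{cases}(1,\ 0.5,\ 0.6,\ 0.84)&\text{if }\sigma\le0.047,\\
(0.85,\ 0.68,\ 0.64,\ 0.91)&\text{if }\sigma>0.047.\end{cases}\]
In both cases $a_2'/a_1'\ge a_1/a_2>1$, $a_1>a_1'$ and $a_2'>a_2$.

Condition on $(X,B)$. If $L$ meets $S$, then $P$ does so with probability at
least $1/2$, and so the pair $(a_2,a_2')$ gives at least as large a mean of
$\log\lambda$ as $(a_1,a_1')$. If $L$ misses $S$, then $B$ has trace $X\cap S$.
Writing $d$ for the proportion of $T$ with $m(T)\ge2$, we obtain from (i) that
\[\E\log\lambda(B,P)\ge(1-\sigma)\log a_1+\sigma\log a_1'
-(1+\epsilon)d\log(a_1/a_2).\]
Let $\sigma_T=\Pr(P\cap S\ne\emptyset,\ P\cap T=\emptyset)$. Then
$0\le\sigma_T\le\sigma$, and the average of $\sigma_T$ over $T\subset S$ is at
most $\sigma/2$. The representative of $T$ has
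$\E[\chi\lambda]\le a_i(1-\sigma)+a_i'\sigma_T$. By (\ref{eq:basic}), every other
set with trace $T$ has $\E[\chi\lambda]\le0.9a_2+(a_2'-a_2)\sigma_T$. Define
\begin{align*}
f_0&=1-\log2+(1-\sigma)\log a_1+\sigma\log a_1',\\
f_1(y)&=f_0+\log2-a_1(1-\sigma)-a_1'y,\\
f_m(y)&=f_0+m\log2-\log(a_1/a_2)-a_2(1-\sigma)-a_2'y\\
&\qquad-(m-1)\big(0.9a_2+(a_2'-a_2)y\big)\qquad(m\ge2).
\end{align*}
Then $\cB$ is at least the average of $f_{m(T)}(\sigma_T)$ plus
$0.03\epsilon(1-\mu)$. For the last term, note that the coefficient of $\epsilon$
contributed by $T$ is at least $\log2-a_1/2$ if $m(T)=1$, and at least
$m(\log2-a_2'/2)-\log(a_1/a_2)$ if $m(T)=m\ge2$. Both exceed $0.03$.

With coefficients correct to within $10^{-5}$, we have
\[\begin{array}{c|c|c}
&\sigma\le0.047&0.047<\sigma<0.09\\ \hline
f_0&0.30685-0.69315\sigma&0.14433-0.22314\sigma\\
f_1(y)&0.30685\sigma-0.5y&-0.01252+0.62686\sigma-0.68y\\
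f_2(y)&0.04232-0.09315\sigma-1.08y&0.03086+0.41686\sigma-1.18y
\end{array}\]
Checking the endpoints of each range of $\sigma$ gives
\[0.3\sigma\le f_1(0)\le\min(f_0,f_2(0))-0.02,\]
\[f_1(0)+f_1(\sigma)\ge0.02\sigma,\qquad f_1(0)+f_2(\sigma)\ge0.001 .\]
Also $f_{m+1}(y)\ge f_m(y)+0.08$ for $m\ge2$ and $0\le y\le\sigma$. So for small
$c$, the number $\theta=f_1(0)-c\sigma\ge0$ satisfies, for all $m\ge0$,
\[f_m(0)\ge\theta+c(\sigma+|m-1|),\qquad f_m(\sigma)\ge-\theta+c(\sigma+|m-1|).\]
Each $f_m$ is affine, and $\sigma_T$ averages at most $\sigma/2$. Hence $\cB$ is
at least $c$ times the sum of $\sigma$, $\epsilon$ and the average of $|m(T)-1|$.
Finally, for an extended representative, we have overestimated $\E[\chi\lambda]$
by at least $0.6(0.1-\sigma)\ge0.006$, on the event $P\cap S=\emptyset$. Thus
$\cB\ge c\cdot\df$.

\medskip\noindent\emph{Case 3: $s>q$ and $\sigma\ge0.17-\epsilon/3$.}
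Let $\lambda(A,P)=2^q\Pr(B=A)$, divided by $0.7+\epsilon/2$ if $P$ meets $S$. For
$v\in S$ we have $\Pr(v\notin B)\le1/5+(1+\epsilon)/2$, so $\Lambda^*\le1$. Since
$H(B)\le\log|\cA|$, we may take
\[g_1=-\sigma\log(0.7+\epsilon/2)\ge(0.17-\epsilon/3)(0.3566-0.72\epsilon)
\ge0.0606-0.25\epsilon .\]
By (\ref{eq:beta}), $\cB\ge0.0009$.

\medskip\noindent\emph{Case 4: $s>q$ and $\sigma<0.17-\epsilon/3$.}
The set $X\cap S$ is vacant with probability at least $\mu-\epsilon(1-\mu)$, and
whenever it is vacant, $L$ meets $S$. So (\ref{eq:basic}) gives $\mu<0.34$. As
$N<2.6$, it follows that $s=q+1$. Write $N=2(1-\mu+x)$, so that the
non-representatives have mass $2x$.

We take $\lambda=\lambda_0r$, where $\lambda_0>0$ and $r_1,r_2\ge1$ are chosen
below, and
\[r(A,P)=\begin{cases}r_1&\text{if }|P\cap S|=1\text{ and }(A\cup P)\cap S\text{ is vacant},\\
r_2&\text{if }|P\cap S|\ge2,\\ 1&\text{otherwise.}\end{cases}\]
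Put $g=\min(\frac12\log r_1,\frac13\log r_2)$. Given that $X\cap S$ is vacant,
$\log r(B,P)$ has mean at least $g$, by (ii), whether $|L\cap S|=1$ or
$|L\cap S|\ge2$. So
\[\E\log r(B,P)\ge(\mu-\epsilon(1-\mu))g .\]
The sum of $2^{-s}\chi r$ over the representatives is at most
\begin{equation}\label{eq:reps}
1-\mu,\qquad \tfrac12+(r_1-1)\mu,\qquad r_2/4,
\end{equation}
according as $|P\cap S|$ is $0$, $1$, or at least $2$.

Suppose first that $\mu\ge0.18$. Take
\[\lambda_0=\frac1N,\qquad r_1=\frac{1/2+x}{\mu+x},\qquad
r_2=\frac{1-\mu+x}{1/4+x}.\]
By (\ref{eq:reps}), $\Lambda^*\le1$, even if $\chi$ is replaced by $1$ on the
non-representatives. So by (\ref{eq:basic}) we may take $g_2=0.1x/(1-\mu+x)$. If
$x\ge\mu$, then $\beta\ge0$ and $g_2\ge c$, and we are done. If $x<\mu$, then
$g_2\ge0.1x$. Using $\log(u/v)\ge2(u-v)/(u+v)$ for $u\ge v>0$, we get
\[\mu g\ge\min\Big(\frac{\mu(1/2-\mu)}{1/2+\mu+2x},\
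\frac{\frac23\mu(3/4-\mu)}{5/4-\mu+2x}\Big)\ge\frac{0.0544}{0.86+2x}.\]
By AM/GM, $\mu g+0.1x\ge2\sqrt{0.05\cdot0.0544}-0.043>0.061$. Also
$(1-\mu)g\le0.82\cdot\frac13\log4<0.43$. So (\ref{eq:beta}) gives $\cB\ge0.001$.

Now suppose that $\mu<0.18$. Take $\lambda_0=1/2$, $r_1=2.25$ and $r_2=3.25$, so
that $g>0.39$. The last two quantities in (\ref{eq:reps}) are at most
$1-\mu-0.007$. Each non-representative has $\E[\chi r]\le0.9+2.25\sigma\le1.283$.
Also $\Lambda^*\le1-\mu+3.25x$. Therefore
\begin{align*}
\cB&\ge2(1+\epsilon)(1-\mu+x)\log2+1-2\log2+0.39(\mu-\epsilon)\\
&\qquad-(1-\mu-0.007\sigma+1.283x)-\tfrac\epsilon2(1-\mu+3.25x)\\
&\ge0.003\mu+0.007\sigma+0.06x+0.3\epsilon .
\end{align*}
If $\sigma\ge0.05$, this is at least $c$. Otherwise, as in Case 2, we gain a
further constant multiple of the mass of the extended representatives. In either
event, $\cB\ge c\cdot\df$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
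Let $q$ be sufficiently large, and let $\cG$ be a $k$-generator with
$\Delta\le0$. It suffices to show that $\cG$ is canonical when
$\emptyset\notin\cG$, so assume this. Note that $\cG$ contains all singletons.

\head{Blocks.}
A set is \emph{big} if it has more than $2q$ points. It \emph{crosses} $S$ if it
meets $S$ but is not contained in $S$. A nonempty subset of $S$ is \emph{missing}
if it is not in $\cG$. Call $S\subset[n]$ a \emph{block} if $|S|\in\{q,q+1\}$, at
most $2^q/q$ subsets of $S$ are missing, and at most $2^q/q$ non-big sets of
$\cG$ cross $S$.

Fix a maximal collection $S_1,\dots,S_\ell$ of disjoint blocks (possibly
$\ell=0$), and let $R=[n]\setminus\bigcup_jS_j$. Until the final step, `block'
means one of the $S_j$. Let $\Miss$ be the family of their missing subsets. Let
$\cW$ consist of the sets of $\cG$ contained in no block, and let $\cW^*$ consist
of those which meet a block. We call the latter \emph{marked}. For
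$s\in\{q,q+1\}$ we have $(2^{s-q}-2^{-q})\log2+\kappa=s\log2$, so
\begin{equation}\label{eq:Delta0}
\Delta=(\|\cW\|-\|\Miss\|-|R|)\log2+\kappa(k-\ell).
\end{equation}

Suppose that $\cW=\emptyset$; then $R=\emptyset$. Let $\ell'$ blocks have missing
subsets. Taking a missing subset from each of these, and one point from each
other block, shows that $k\ge\ell+\ell'$. By (\ref{eq:Delta0}), $\Delta\le0$
forces $\ell'=0$ and $k=\ell$, so $\cG$ is canonical. From now on we assume that
$\cW\ne\emptyset$, and seek a contradiction.

\head{The random set.}
For nonempty $T\subset S_j$, let $p(T)=\sum0.55^{|A\setminus T|}$, summed over
the non-big $A\in\cW$ with $A\cap S_j=T$. Call $T$ \emph{admissible} if either
$T\in\cG$ and $p(T)=0$, or $T$ is missing and $p(T)\le0.9$. All but at most
$2^q/q+1$ subsets of $S_j$ are admissible. Let $Z_j$ be a uniform admissible
subset of $S_j$, and $X_R$ a uniform subset of $R$, all independent. Put
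$X=X_R\cup\bigcup_jZ_j$. Then
\[\Pr(T\subset Z_j)\le(1+2/q)2^{-|T|},\qquad\Pr(A\subset X)\le0.55^{|A|}.\]

Let $\cM$ be a partition of $X$ into at most $k$ sets of $\cG$, chosen as a
function of $X$. We measure errors against
\[\Xi=\|\cW\|+\E|\cM\cap\cW|>0 .\]
Since $|A|0.55^{|A|}\le2^{-3q/2}$ for big $A$, the big sets in $\cM$ have
expected total size at most $2^{-q/2}\Xi$. In particular,
$|R|=2\E|X_R|\le6q\Xi$.

Let $J$ be the set of $j$ for which no set of $\cM$ is contained in $S_j$. Let
$\ex$ be the number of sets of $\cM$ contained in blocks, minus $\ell-|J|$. As
$|\cM|\le k$, (\ref{eq:Delta0}) gives
\begin{equation}\label{eq:Delta1}
\Delta\ge(\|\cW\|-\|\Miss\|-|R|)\log2+\kappa\,\E\big(|\cM\cap\cW|+\ex-|J|\big).
\end{equation}

Form a graph on $\cM\cap\cW$ by joining two sets if they meet a common block. Let
$\cM_1$ be the union of the components which meet some $S_j$ with $j\in J$, and
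let $\cM_2=(\cM\cap\cW)\setminus\cM_1$. Put $u_A=2^q\Pr(A\in\cM_2)$. We say that
$A\in\cW$ is
\begin{itemize}
\item \emph{heavy} if $|A\setminus R|\ge\sqrt q$;
\item \emph{small} if it is not heavy and $|A\cap R|<\sqrt q$;
\item \emph{irregular} if it is neither of these and $u_A\notin[1/q,q]$;
\item \emph{normal} otherwise.
\end{itemize}
Normal sets are not big. Let $\sm$ be the number of small sets in $\cM_2$, and
let $Y_0$ be the set of points of $R$ that they cover.

Let $\cC$ record $\cM_1$, $Y_0$ and the non-small sets of $\cM_2$. Let $L_j$ be
the part of $S_j$ covered by $\cM_1$ and these non-small sets. Then $L_j=Z_j$ for
$j\in J$. Put $\st=\sum_{j\notin J}|L_j|$, and let $\rb$ be the number of
$j\notin J$ such that $Z_j$ is missing and $L_j\ne\emptyset$.

\begin{claim}\label{cl:info}
$H(\cC)\ge|R|\log2+\E\big[(\kappa-5)|J|+0.59\,\st+\frac{\log q}{10}\,\rb\big]$.
\end{claim}
\begin{proof}
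Since $\cC$ determines $X_R$, independence gives
$H(\cC)\ge|R|\log2+\sum_jI(L_j;Z_j)$. Let $P$ be the law of $Z_j$. Apply
(\ref{eq:gibbs}) with $Q(\cdot\mid\emptyset)=P$ and, for $L\ne\emptyset$,
\[Q(T\mid L)=0.01\cdot1_{T=L}
+1_{T\supset L}\,P(T)\,0.55^{-|L|}\big(1+q^{1/10}1_{T\in\Miss}\big).\]
The probability that $Z_j$ is missing and contains $L$ is at most
$2\min(1/q,2^{-|L|})\le2q^{-1/8}0.55^{|L|}$. So the total mass is at most
$0.01+10/11+o(1)<1$. Now $\log(Q/P)\ge\kappa-5$ when $L_j=Z_j$, as
$P\le2^{1-q}$. In all cases $\log(Q/P)\ge0.59|L_j|$, with an extra
$\frac1{10}\log q$ if $Z_j$ is missing and $L_j\ne\emptyset$.
\end{proof}

We now bound $H(\cC)$ from above. We describe $\cM_1$ first, then $Y_0$, then the
heavy and irregular sets of $\cM_2$, and last the normal ones. Each time we use
Lemma \ref{lem:expose}.

\head{The sets in $\cM_1$.}
In each component of $\cM_1$, call the big sets \emph{roots}; if there are none,
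choose one set as the root. Let there be $\rho$ roots and $\nu$ non-roots in
$\cM_1$. Describe the roots using the constant rate $2^{-q}/\log q$ on $\cW^*$.
Then proceed in rounds. In each round, describe the unlisted sets of $\cM_1$
which meet a block first met in the previous round. Use the constant rate
$2^{-q}\sqrt q$ on the non-big sets crossing those blocks. Each block met
contributes at most $q^{-1/2}$ to the total rate, so
\begin{equation}\label{eq:M1}
\begin{split}
H(\cM_1)\le{}&\frac{\|\cW^*\|}{\log q}+\frac{\E(|J|+\st)}{\sqrt q}\\
&+(q\log2+\log\log q)\,\E\rho+(q\log2-\tfrac12\log q)\,\E\nu .
\end{split}
\end{equation}
Put
\[\Gamma=\E(\ex+\sqrt q\,\sm+\rb+\nu),\qquad
\xi=(\|\cW^*\|+\E\,\st)/q+2^{-q/2}\Xi .\]
Let $\Miss_a$ be the family of admissible missing sets.

\begin{claim}\label{cl:J}
We have $\|\Miss_a\|+\E|J|+\E\rho=O(\Gamma+\xi)$. Moreover,
\[\|\Miss\setminus\Miss_a\|\log2\le
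0.47\,\|\{A\in\cW:A\text{ is heavy or small}\}\|+o(\|\cW^*\|).\]
\end{claim}
\begin{proof}
Let $\cM_1'$ be the union of the components of $\cM_1$ with at least two sets.
Let $\rho'$ be its number of roots, and let $J'\subset J$ index the blocks which
it meets. Then $\rho'$ is at most $\nu$ plus the number of big sets in $\cM$. The
proof of Claim \ref{cl:info} gives $H(\cM_1')\ge(\kappa-5)\E|J'|$. The bound
(\ref{eq:M1}) holds for $\cM_1'$, with $J'$ and $\rho'$ in place of $J$ and
$\rho$. Comparing the two gives $\E|J'|=O(\E\nu+\xi)$.

Let $T\subset S_j$ lie in $\Miss_a$; then $\Pr(Z_j=T)\ge2^{-q-1}$. Given $Z_j=T$,
with probability at least $1-p(T)\ge0.1$, no non-big set of $\cM$ contains $T$.
In that event, either a big set of $\cM$ meets $S_j$, or at least two sets of
$\cM$ do. In the second case, either $j\in J'$, or $j$ contributes to $\ex$ or
$\rb$, or a small set of $\cM_2$ meets $S_j$. Summing over $T$ gives
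$\|\Miss_a\|=O(\Gamma+\xi)$.

If $j\in J\setminus J'$, then a single set of $\cM_1$ contains $Z_j$. Either that
set is big, or $p(Z_j)>0$, in which case $Z_j\in\Miss_a$. So
$\E|J\setminus J'|\le2\|\Miss_a\|+\xi$. As $\rho\le\rho'+|J\setminus J'|$, the
first statement follows.

Each $T\in\Miss\setminus\Miss_a$ has $|T|\ge2$ and $p(T)>0.9$. Suppose that
$A\in\cW^*$ meets $i$ blocks in at least two points each. Its contribution to
$\sum_Tp(T)$ is at most $0.55$ if $i=1$, and at most
$i\cdot0.55^{2(i-1)}\le0.605$ if $i\ge2$. The contribution is $o(1)$ if
$|A\cap R|\ge\sqrt q$. Since $0.605(\log2)/0.9<0.47$, the second statement
follows.
\end{proof}

\head{The sets in $\cM_2$.}
Define the \emph{surplus} of a family $\cA\subset\cW$ to be
$\|\cA\|\log2+\kappa\E|\cA\cap\cM_2|$, minus its contribution to the bound in
Lemma \ref{lem:expose}. A set $A$ with constant rate $2^{-q}\lambda$ has surplus
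at least
\begin{equation}\label{eq:const}
2^{-q}\big(\log2-\lambda+u_A\log(\lambda/2)\big).
\end{equation}
For heavy $A$ take $\lambda=0.1$, giving surplus at least $2^{-q}(0.59-3u_A)$.
For irregular $A$ take $\lambda=u_A$, giving at least $2^{-q}(1+u_A)/2$. Describe
$Y_0$ using the rate $q^{-6}$ for each point of $R$, and charge this to the small
sets. Their surplus is then at least $\log2$ times their mass, plus
$\frac q2\E\,\sm-O(q^{-5}\Xi)$.

It remains to deal with the normal sets. In Claims \ref{cl:size}--\ref{cl:cluster}
we consider only their points in $R$, remembering which sets are marked. A
\emph{member} is a normal set in $\cM_2$. Let $Y$ be the set of points of $X_R$
in no member; this is known when the members are described. Let $P_t$ be the
union of $Y$ and the members with time less than $t$. Put $\zeta=q^{-6}$. An
event is \emph{negligible} if its probability is $O(e^{-\sqrt q})$.

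A normal set is \emph{split} if it meets $Y$, or meets at least two members. It
is \emph{tight} if it is unmarked, and is split with probability at most $1/8$.
A set $D\subset R$ is \emph{$h$-covered} if $|X\cap D|\le h$, or some member
contains all but at most $h$ points of $X\cap D$. An \emph{anchor} is a set
$D\subset R$ with $|D|\ge q-\sqrt q$ which is $q^{0.6}$-covered with probability
at least $0.872$. Since members are disjoint and normal sets have $u_A\ge1/q$,
\begin{equation}\label{eq:few}
\text{if $|D|\le5q$, at most $15q2^q$ normal sets have $|A\cap D|\ge q/3$.}
\end{equation}

\begin{claim}\label{cl:size}
If $D$ is $2q^{0.6}$-covered with probability at least $1/2$, then
$|D|\le q+q^{0.7}$.
\end{claim}
\begin{proof}
Members are not big, so $|D|\le5q$ by Chernoff's bound. We may assume that
$|D|>q$. Outside a negligible event, a covering member then has at least $q/3$
points in $D$. A given normal set is a covering member with probability at most
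$2^{-|D|}(5q+1)^{2q^{0.6}}$. Now apply (\ref{eq:few}).
\end{proof}

Fix a maximal collection of anchors, any two of which share at most $q/10$
points. Let $D$ be one of them. Let $m_D$ be the largest number of points of $D$
in a single member, and put $p_D=\Pr(m_D<q/2-q^{0.9})$. Let
$K=\lfloor\log\log q\rfloor$. By the pigeonhole principle, we may choose
$h=h_D\in\{q^{0.9}K^i:0\le i<K\}$ with
\begin{equation}\label{eq:pigeon}
\Pr(q/2-Kh\le m_D<q/2-h)\le p_D/K .
\end{equation}
Note that $h\le q^{0.91}$. We say that $D$ \emph{owns} a normal set $A$ if
$|A\cap D|\ge q/2-h$ and $|A\setminus D|\le0.3q$. The sets owned by $D$ form its
\emph{cluster}. No set lies in two clusters.

\begin{claim}\label{cl:tight}
The expected number of unowned tight members is at most $q^{-4}\Xi$.
\end{claim}
\begin{proof}
Suppose not. Since $|R|\le6q\Xi$ and $u_A\le q$, some $v\in R$ lies in at least
$q^{-7}2^q$ unowned tight sets. Let $\cF$ be the family of these sets, and let
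$D'$ be its union. Each point of $D'$ lies in the same member as $v$ with
probability at least $1/4-1/8$. As members are not big, $|D'|\le16q$.

We now shrink $\cF$ and $D'$, by an argument in the spirit of \cite{AF}. Suppose
that $D'$ is $q^{0.6}$-covered with probability less than $0.872$. Each set in
$\cF$ is split with probability at most $0.125$. So there is an outcome in which
$D'$ is not $q^{0.6}$-covered and at least $2\%$ of the sets in $\cF$ are not
split. For some $B$, which is a member or is empty, at least $|\cF|/(1000q)$ sets
in $\cF$ then avoid $(X\cap D')\setminus B$. Keep only these sets, and delete
$(X\cap D')\setminus B$ from $D'$. This removes more than $q^{0.6}$ points, so
the process stops within $16q^{0.4}$ steps. At the end $\cF\subset\mathcal PD'$
and $|\cF|\ge2^{q-\sqrt q}$, so $D'$ is an anchor.

By maximality, one of our anchors $D$ has $|D\cap D'|>q/10$. Both $D$ and $D'$
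are $q^{0.6}$-covered with probability at least $0.74$. Outside a negligible
event $|X\cap D\cap D'|>2q^{0.6}$, and then the two covering members coincide. By
Claim \ref{cl:size}, $|D\cup D'|\le q+q^{0.7}$. As $D$ owns no set in $\cF$, each
of these sets has fewer than $q/2-q^{0.9}$ points in $D$. By Chernoff's bound,
$|\cF|\le2^{q+q^{0.7}}\exp(-q^{0.8})$, a contradiction.
\end{proof}

Give the unowned tight sets the constant rate $0.1\cdot2^{-q}$. By
(\ref{eq:const}) and Claim \ref{cl:tight}, their surplus is at least $0.59$ times
their mass, minus $3q^{-4}\Xi$.

Give each other unowned normal set $A$ the rate
$0.737\cdot2^{-q}\chi(A,P_t)/(1-t+\zeta)$. If $A$ is split with probability
$\theta$, then
\[\Pr(A\cap P_t=\emptyset)\le(1-t)(1-\theta t)+2^{-\sqrt q}.\]
Either $\theta>1/8$ or $A$ is marked, so the expected integral of the rate is at
most $0.737\cdot2^{-q}(15/16+o(1))$. We have $0.737\cdot15/16<\log2$,
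$\ 0.737e/2>1$ and $-\int_0^1\log(1-t+\zeta)\,dt=1-O(q^{-5})$. So $A$ has surplus
at least $c2^{-q}(1+u_A)$, minus $0.11\cdot2^{-q}u_A$ if it is marked.

Now consider the cluster $\cA$ of an anchor $D$. Call $X$ \emph{typical} if
$|X\cap D|$ is within $q^{0.8}$ of $q/2$; the complementary event is negligible.
Let $\Omega$ be the event that $X$ is typical and $\cA$ contains a member. That
member is then unique; call it $B$.

The event that $X$ is typical and $m_D\ge q/2-h$, but $\Omega$ fails, is also
negligible. Indeed, in this event some member has more than $0.3q$ points outside
$D$, and contains all but $2h$ points of $X\cap D$. By (\ref{eq:few}), this has
probability at most $15q2^q\cdot2^{-|D|-0.3q}(2q)^{2h}$. Hence
$\Pr(\Omega)\ge0.87$. In particular, there are at most $2\Xi$ anchors in our
collection.

Condition on $\Omega$, and define $\epsilon$ by $1+\epsilon=1/\Pr(\Omega)$. Let
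$P$ be the union of $Y$ and the members with earlier time than $B$. Then
$(X_R,B,P)$ satisfies (i) and (ii). Take $S=S(D)$, $\sigma$, $N$,
$\df=\df(D)$ and $\lambda$ from Proposition \ref{prop:local}.

\begin{claim}\label{cl:cluster}
There are rates for which the surplus of $\cA$ is at least
\[c\cdot\df(D)-0.11\,\E|\cA\cap\cW^*\cap\cM_2|-O(q^{-5})(1+N).\]
\end{claim}
\begin{proof}
Say that the cluster is \emph{open} at time $t$ if no member in $\cA$ has yet
appeared and $|P_t\cap D|\le2h$. Give $A\in\cA$ the rate
\[2^{-q}\Big(\frac{\chi(A,P_t)\lambda(A,P_t)}{1-t+\zeta}\,1_{\text{open}}
+\zeta\Big).\]
The added $\zeta$ costs $\zeta N$ in total. Because of it, an atypical outcome
costs a further $O(\log q)$ at most, so these outcomes may be ignored.

On $\Omega$, the cluster is open until $B$ appears. The time of $B$ exceeds $t$
with probability $1-t$, independently of the other times. So, given $\Omega$, the
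main part of the total rate has expected integral at most $\E\Lambda(P)$. The
allowance $\kappa$ for $B$, plus the expected logarithm of its rate, is at least
\[\E\log(e\lambda(B,P)/2)-0.11\Pr(B\text{ is marked})-O(q^{-5}).\]

Next, fix a typical outcome outside $\Omega$. Its cost is at most $\Lambda^*$
times
\[\int_0^1\frac{\Pr(\text{open at time }t)}{1-t}\,dt .\]
Put $z=|X\cap D|$. If the cluster is open, at least $z-2h$ points of $X\cap D$
lie outside $P_t$. By Markov's inequality this has probability at most $2(1-t)$,
so the integral is at most $2$.

If $m_D<q/2-Kh$, we can do better. Let $w$ be the number of ordered pairs of
points of $X\cap D$ lying in two different members. If the cluster is ever open,
then $w\ge(z-2h)(z-2h-m_D)\ge(K-3)hz/2$. While it is open, at least $w-4hz$ of
these pairs avoid $P_t$. The expected number of pairs avoiding $P_t$ is
$(1-t)^2w$. So the integral is at most $1/2+O(1/K)$.

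Using (\ref{eq:pigeon}) for the intermediate values of $m_D$, we conclude that
the surplus is at least
\[\frac{\cB}{1+\epsilon}-0.11\,\E|\cA\cap\cW^*\cap\cM_2|
-O\Big(\frac{\epsilon+p_D}K\Big)-O(q^{-5})(1+N).\]
It remains to bound $p_D$. Given $\Omega$, the set $D$ fails to be
$q^{0.6}$-covered with probability less than $0.15$. When it is covered, the
covering member is $B$. So each $v\in D\setminus S$ lies in $X_R\setminus B$,
with $D$ covered, with conditional probability at least $0.05$. Hence
$|D\setminus S|\le20q^{0.6}$. Outside a negligible event, then,
$|X\cap D\cap S|\ge q/2-q^{0.9}$. It follows from (\ref{eq:basic}) that
$p_D\le\epsilon+2\sigma+O(e^{-\sqrt q})$. Since $K\to\infty$, the claim follows
from Proposition \ref{prop:local}.
\end{proof}

\head{Adding up.}
Let $\cW_0$ be the family of sets of $\cW$ in no cluster, and put
\[\cE=\|\cW_0\|+\E|\cM_1|+\E|\cM_2\cap\cW_0|+\sum_D\df(D).\]
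Marked sets in clusters are extended, so $\|\cW^*\|\le\cE$. In
(\ref{eq:Delta1}), bound $|R|\log2$ by Claim \ref{cl:info}, and bound $H(\cC)$ by
(\ref{eq:M1}) and the surplus estimates. The negative terms are absorbed as
follows.
\begin{itemize}
\item We lose $3$ for each heavy set in $\cM_2$, and $0.11$ for each marked
member. These losses total at most $0.11\,\st$, and Claim \ref{cl:info} provides
$0.59\,\st$.
\item The terms in $\ex$, $\sm$, $\rb$ and $\nu$ provide at least
$\frac1{10}\Gamma\log q$. By Claim \ref{cl:J}, the losses involving $|J|$, $\rho$
and $\Miss_a$ total $O((\Gamma+\xi)\log\log q)$.
\item The heavy and small sets provide $0.59$ times their mass. By Claim
\ref{cl:J}, the sets in $\Miss\setminus\Miss_a$ use at most $0.47$ times this
mass, plus $o(\|\cW^*\|)$.
\item All other losses, including $O(\xi\log\log q)$, total
$o(\|\cW^*\|+\E\,\st)+O(q^{-4}\Xi)$.
\end{itemize}
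Now $\E|\cM_1|=O(\Gamma+\xi)$, and $\cM_2$ has at most $\st$ heavy sets. So what
remains gives $\Delta\ge c\,\cE-O(q^{-4}\Xi)$. As $\Delta\le0$,
\begin{equation}\label{eq:final}
\cE=O(q^{-4}\Xi).
\end{equation}

Call a cluster \emph{good} if its defect is at most $1/(4q)$. Each cluster has
mass at most $2+\df(D)$, and contains at most $4$ sets of $\cM_2$ in any outcome.
By (\ref{eq:final}), the other clusters contribute only $O(q^{-3}\Xi)$ to $\Xi$.
So there are at least $\Xi/8$ good clusters. Moreover, the sets of $\cW$ which
are not plain sets of good clusters have total mass $O(q^{-3}\Xi)$.

For a good cluster, $|S(D)|\in\{q,q+1\}$, and at most
$2^q(2\mu+N_\ext)\le2^q/q$ subsets of $S(D)$ are missing. Each $v\in S(D)$ lies
in a set of $\cM_2$ from this cluster with probability at least
$1/2-\epsilon-1/5>1/4$. As $\Pr(v\in X)=1/2$, the sets $S(D)$ of the good
clusters are pairwise disjoint.

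Consequently, no plain set of a good cluster crosses any of them. Each non-big
set crosses at most $2q$ of them. So for some good cluster, the non-big sets of
$\cG$ crossing $S(D)$ have mass $O(q^{-2})$, which is less than $1/q$. Then
$S(D)\subset R$ is a block disjoint from $S_1,\dots,S_\ell$. This contradicts
maximality, and proves Theorem \ref{thm:gen}.
\end{proof}

\section{Small $k$-bases via random families.}
We now prove Theorem \ref{thm:base}. We sample sets at the density, familiar from
group testing, for which a union of $k$ of them is uniform. We will use Janson's
inequality in the following form \cite[Theorem 2.18]{JLR}. Select elements of a
finite set independently. Given a family of subsets, let $\mu$ be the expected
number that are wholly selected. Let $\bar\Delta$ be the expected number of
ordered pairs of these, equal or not, that intersect. Then none is wholly
selected with probability at most $\exp(-\mu^2/\bar\Delta)$.

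\begin{lemma}\label{lem:random}
There is a constant $C_1$ such that the following hold when $k\ge2$ and
$n\ge C_1k\log^2n$, $n\ge C_1$. Put $\delta=2^{1-n/(4k)}$.
\begin{itemize}
\item[(i)] If $a=(4n)^{1/k}\le k$, then there are
$\cH_1,\dots,\cH_k\subset\mathcal P[n]$ of total size at most
$(1+\delta)ka2^{n/k}$, such that each subset of $[n]$ is $A_1\cup\dots\cup A_k$
for some $A_i\in\cH_i$.
\item[(ii)] If $a=(4n\cdot k!)^{1/k}\le k$, then $b(n,k)\le(1+\delta)a2^{n/k}$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $x=2^{1/k}-1\le1/k$. Form a random family by including each nonempty
$A\subset[n]$ independently with probability $ax^{|A|}$. Its expected size is at
most $a2^{n/k}$. For (i), take $k$ independent such families; for (ii), take one.

Fix $Y\subset[n]$ with $s=|Y|\ge C_0k\log n$, where $C_0$ is a large constant.
Give each tuple $(A_1,\dots,A_k)$ with union $Y$ the weight $\prod_ix^{|A_i|}$.
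Since $(1+x)^k-1=1$, this is a probability distribution, under which the points
of $Y$ behave independently.

Let $I\subset[k]$ have size $j$, where $0<j<k$. Put $d=\min(j,k-j)$ and
$z=(1+x)^{k-j}$. Let $V$ be the number of points of $Y$ outside
$\bigcup_{i\in I}A_i$; it is binomial with parameters $s$ and $z-1$. Given
$(A_i)_{i\in I}$, the sum of $\prod_{i\notin I}x^{|A_i'|}$ over all completions
to a tuple with union $Y$ is $W_I=z^{s-V}(z-1)^V$. Hence
\[\E\sqrt{W_I}=\phi(z)^s,\qquad\text{where }\phi(z)=(2-z)\sqrt z+(z-1)^{3/2}.\]
Since $(2-z)z+(z-1)^2=1$, the Cauchy--Schwarz inequality gives $\phi<1$ on
$(1,2)$. Also $\phi(1)=\phi(2)=1$, $\phi'(1)=-1/2$ and $\phi'(2)=3/2-\sqrt2>0$.
Therefore $\phi(z)\le e^{-cd/k}$, and so $\phi(z)^s\le n^{-10d}$ for large $C_0$.

Call a tuple \emph{good} if its sets are distinct and nonempty, and
$W_I\le n^{-10d}$ for every $I$. By Markov's inequality, the condition for $I$
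fails with probability at most $n^{-5d}$. There are at most $2n^d$ sets $I$ for
each $d$. For $i\ne i'$, we have $A_i\subset A_{i'}$ with probability at most
$(1-x)^s\le n^{-3}$. So a tuple is good with probability at least $1/2$.

Apply Janson's inequality to the good tuples, regarded as unordered in case (ii).
By the choice of $a$, we have $2n\le\mu\le4n$. Suppose that a good tuple is
selected. The expected number of selected tuples sharing exactly the sets indexed
by $I$ with it is at most $a^{k-j}W_I$ in case (i), and at most
$a^{k-j}W_I/(k-j)!$ in case (ii). In both cases, the coefficient of $W_I$ is at
most $\min(k^{k-j},4nk^j)\le n^{3d}$. Hence
\[\bar\Delta\le\mu\Big(1+\sum_{d\ge1}2n^d\cdot n^{3d}\cdot n^{-10d}\Big)\le2\mu .\]
So $Y$ fails to be represented with probability at most $e^{-n}$.

With probability $1-o(1)$, then, all such $Y$ are represented. By Chebyshev's
inequality, we may also ensure that the total size is at most $1+\delta/2$ times
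the above bound on its mean. Finally, add to each family all sets of size at most
$\lceil C_0\log n\rceil$. This takes care of the remaining $Y$, and for large
$C_1$ it adds at most $2^{n/(2k)}$ sets to each family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:base}]
For (a), choose $f\equiv n\pmod k$ with $k\log^3k\le f<k\log^3k+k$. Partition
$[n]$ into a set $F$ of size $f$ and sets $V_1,\dots,V_k$ of equal size. Apply
Lemma \ref{lem:random}(i) on $F$; here $a=1+O(\log k/k)$ and $\delta\le1/k$. Then
\[\bigcup_{i=1}^k\{A\cup B:\ A\in\cH_i,\ B\subset V_i\}\]
is a $k$-base for $[n]$, of size at most $(1+\delta)ak2^{n/k}$.

For (b), the lower bound is (\ref{eq:count}). Put $q=\lfloor n/k\rfloor$. If
$k\le2q$, apply Lemma \ref{lem:random}(ii), in which $a=(1/e+o(1))k$ because
$\log n=o(k)$. If $k>2q$, write $k=\sum k_i$ with $q\le k_i\le2q$, and
$n=\sum n_i$ with $|n_i-k_in/k|\le1$. Then $\log n_i=o(k_i)$, and the lemma gives
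$b(n_i,k_i)\le(1/e+o(1))k_i2^{n/k}$. Placing these bases on disjoint ground sets
gives $b(n,k)\le\sum_ib(n_i,k_i)$, as required.
\end{proof}

\section{Conclusion}
For each $k$, Conjecture \ref{conj:gen} is now open only when $3k<n<Ck$. Our
argument does not reach this range. It treats a typical set in the decomposition
as large, and the numerical margins in Proposition \ref{prop:local} are too small
to absorb the resulting errors when $n/k$ is a small constant.

For bases, Theorem \ref{thm:base} leaves open Erd\H os's case $k=2$. It also
leaves open whether $b(n,k)=(1+o(1))k2^{n/k}$ when $k$ is fixed and $n\to\infty$
through multiples of $k$. A family sampled as in Lemma \ref{lem:random} gains a
factor of $(k!)^{1/k}/k$ from the symmetry between the $k$ sets, but loses a
factor of about $n^{1/k}$ in the union bound. It would be interesting to know
whether a structured construction can avoid this loss.

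\end{document}
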